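\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[Short proofs for nonlinear Maxwell's equations]{Short existence and multiplicity proofs for time-harmonic nonlinear Maxwell's equations}
\author{Claude}
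\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35Q61, 58E05}

\begin{abstract}
We give short proofs of Mandel's theorems on ground states and infinitely many solutions of time-harmonic nonlinear Maxwell's equations, both on bounded domains and on $\R^3$. Multiplicity is obtained by applying the Borsuk--Ulam Theorem to one explicit odd map. No minimax values, index theory or deformation lemma are needed.
\end{abstract}

\maketitle

\section{Introduction}

The amplitude $E$ of an electric field that oscillates with frequency $\omega$ in a nonlinear medium $\Omega\subset\R^3$ obeys a curl-curl equation. With the natural boundary condition one arrives at the Neumann problem
\begin{equation}\label{eq:N}
\begin{aligned}
\nabla\times\big(\mu(x)^{-1}\nabla\times E\big)-\omega^2\eps(x)E&=f(x,E)&&\text{in }\Omega,\\
\big(\mu(x)^{-1}\nabla\times E\big)\times\nu&=0&&\text{on }\partial\Omega,
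\end{aligned}
\end{equation}
where $\eps$ is the permittivity, $\mu$ the permeability and $\nu$ the outer normal. For the Dirichlet condition $E\times\nu=0$, ground states and infinitely many solutions were found by Bartsch and Mederski \cite{BM15,BM17}. Mandel \cite{Man} used dual variational methods to treat \eqref{eq:N} as well as a periodic problem on $\R^3$. Our purpose is to simplify the proofs of his two main theorems while keeping their hypotheses. For bounded domains these are the following.
\begin{itemize}
\item[(A1)] $\Omega$ is a bounded $C^1$-domain with the exterior ball condition. As in \cite{FP}, on which \cite{Man} relies, the radius of the balls is uniform.
\item[(A2)] $\eps,\mu\in L^\infty(\Omega;\R^{3\times3})$ are symmetric and uniformly positive definite, and $\eps\in W^{1,3}(\Omega;\R^{3\times3})$.
\item[(A3)] $f(x,E)=f_0(x,|E|)|E|^{-1}E$ is measurable. There are $2<p<6$ and $c_1,c_2>0$ such that, for almost every $x$, the function $f_0(x,\cdot)$ is positive, differentiable and increasing on $(0,\infty)$, the function $s\mapsto f_0(x,s)/s$ is increasing, and
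\[
\frac12f_0(x,s)s-\int_0^sf_0(x,t)\,dt\geq c_1s^p\geq c_2f_0(x,s)s\qquad(s\geq0).
\]
\end{itemize}
Let $H(\curl;\Omega)$ be the Hilbert space of $L^2$-fields whose curl lies in $L^2$, and set
\begin{align*}
\cV&:=\Big\{E\in H(\curl;\Omega):\int_\Omega\eps E\cdot\nabla\phi\,dx=0\text{ for all }\phi\in C^1(\overline\Omega)\Big\},\\
\cW&:=\{\nabla\phi:\phi\in W^{1,p}(\Omega)\},\\
q(E,\tilde E)&:=\int_\Omega\mu^{-1}(\nabla\times E)\cdot(\nabla\times\tilde E)-\omega^2\eps E\cdot\tilde E\,dx.
\end{align*}
The weak solutions, or bound states, of \eqref{eq:N} are the critical points in $\cV\oplus\cW$ of
\[
I(E):=\frac12q(E,E)-\int_\Omega F(x,E)\,dx,\qquad F(x,E):=\int_0^{|E|}f_0(x,t)\,dt.
\]
By a ground state of a functional we mean a minimizer among its nonzero critical points. The first result is \cite[Theorem~1]{Man}.

\begin{thm}\label{thm:N}
If (A1),(A2),(A3) hold and $\omega^2\geq0$, then $\cV\oplus\cW$ contains a ground state and infinitely many bound states of \eqref{eq:N}.
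\end{thm}

The proof in \cite{Man} uses a Helmholtz decomposition of $L^p$, based on elliptic estimates for VMO coefficients, and a Fredholm theory in $L^p$. It then sets up three dual problems, according to whether $\omega^2$ is zero, an eigenvalue or neither, and transfers their ground states back to $I$. We need none of these steps and treat all frequencies together. From the work \cite{BM17} on the Dirichlet problem we borrow two ideas: to maximize $I$ along the subspace where $q\leq0$, and to find the ground state by minimizing over the set of solutions. In place of the abstract framework of that paper we use a single estimate for the maximizer, see \eqref{eq:m}. The remaining analysis follows from it in a few lines.

\medskip

The second result, \cite[Theorem~2]{Man}, concerns constant scalar coefficients and the equation
\begin{equation}\label{eq:R3}
\nabla\times\nabla\times E-\lambda E=f(x,E)\quad\text{in }\R^3,\qquad\lambda:=\omega^2\eps_0\mu_0.
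\end{equation}
Now $\lambda>0$ lies in the continuous spectrum, and the hypothesis on $f$ is stronger.
\begin{itemize}
\item[(A4)] (A3) holds on $\R^3$ with $4<p<6$, the function $f_0$ is $\Z^3$-periodic in $x$, and there are $c,C>0$ with $cs^{p-2}\leq\partial_sf_0(x,s)\leq Cs^{p-2}$ for almost every $x$ and all $s>0$.
\end{itemize}

\begin{thm}\label{thm:R3}
If (A4) holds and $\lambda>0$, then $L^p(\R^3;\R^3)$ contains a dual ground state and infinitely many geometrically distinct solutions of \eqref{eq:R3}.
\end{thm}

Two solutions are geometrically distinct if they are not $\Z^3$-translates of each other. A solution $E$ is a dual ground state if $f(\cdot,E)$ is a ground state of the functional \eqref{eq:Jdual} below. This functional was introduced in \cite{Man}, following the treatment of the nonlinear Helmholtz equation by Ev\'equoz and Weth \cite{EW}, and we retain it. The argument in \cite{Man} imports three facts about the Helmholtz resolvent: boundedness \cite{KRS}, local compactness and nonvanishing \cite{EW}. We prove all three at once by observing that the resolvent is a norm limit of convolutions with test functions.

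\medskip

The main simplification, common to both theorems, lies in the critical point theory. The multiplicity proofs in \cite{SW,SS,Ev,MSS,Man} construct minimax values from the genus or a pseudoindex and separate them by a deformation lemma. In Section~\ref{sec:SMPT} we replace this construction by the explicit formula \eqref{eq:h}. Section~\ref{sec:linear} contains the linear theory on bounded domains, and Sections~\ref{sec:N} and~\ref{sec:R3} contain the proofs of Theorems~\ref{thm:N} and~\ref{thm:R3}. Apart from textbook material, the only result that we quote is a linear $H^1$-estimate from \cite{FP}. It is used in \cite{Man} as well, where it ensures that $I$ is well defined.

We write $\|\cdot\|_r$ for the $L^r$-norm and $p'=p/(p-1)$, and we usually omit the variable $x$. The symbols $\les,\gtrsim,\sim$ indicate estimates up to positive constants that depend only on the data.

\section{A Symmetric Mountain Pass Theorem without minimax values}\label{sec:SMPT}

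Let $Z$ be a real Banach space and let $J\in C^1(Z)$ be even with $J(0)=0$. We denote the set of critical points by $\cK$. A PS-sequence is a sequence $(u_n)$ such that $J(u_n)$ converges and $J'(u_n)\to0$. We make the following assumptions.
\begin{itemize}
\item[$(J_1)$] There are $\rho>0$ and a closed subspace $Z^+$ of finite codimension such that $b:=\inf\{J(u):u\in Z^+,\ \|u\|=\rho\}>0$.
\item[$(J_2)$] There are subspaces $Y\subset Z$ of arbitrarily large finite dimension for which $\{y\in Y:J(y)>0\}$ is bounded.
\item[$(J_3)$] There is $\kappa>0$ such that any two PS-sequences with $\limsup\|v_n-w_n\|<\kappa$ satisfy $\|v_n-w_n\|\to0$.
\end{itemize}
Discreteness properties like $(J_3)$ were used by Bartsch and Ding \cite{BD} and by Szulkin and Weth \cite{SW}.

\begin{thm}\label{thm:CP}
Under the assumptions $(J_1),(J_2),(J_3)$ the functional $J$ has infinitely many critical values.
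\end{thm}

\begin{rem}
This contains the abstract result \cite[Theorem~5]{Man}. Indeed, a finite $\cK$-decomposition in the sense of that paper yields finitely many critical values and a positive lower bound for the distances between critical points. The PS-attracting property assumed there then implies $(J_3)$, in contradiction to Theorem~\ref{thm:CP}.
\end{rem}

We use two classical facts. The first is the Borsuk--Ulam Theorem \cite[\S4]{Dei}: if $D$ is a bounded open symmetric neighbourhood of $0$ in a finite-dimensional space, then every odd continuous map from $\partial D$ to a space of smaller dimension has a zero. The second is the existence of a pseudo-gradient field \cite[Lemma~2.2]{Wil}, that is, of a locally Lipschitz map $H:Z\setminus\cK\to Z$ with $\|H(u)\|\leq2\|J'(u)\|$ and $J'(u)[H(u)]\geq\|J'(u)\|^2$. Normalizing the odd part of $H$, we obtain an odd locally Lipschitz field $X$ on $Z\setminus\cK$ with
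\[
\|X(u)\|=1,\qquad J'(u)[X(u)]\geq\tfrac12\|J'(u)\|.
\]

Put $O:=\{u\in Z\setminus\cK:J(u)>0\}$ and $d(u):=\min\{1,\dist(u,Z\setminus O)\}$. Let $\eta_t$ be the flow of the field $-d(u)X(u)$ on the open set $O$. Its speed $d$ is $1$-Lipschitz, so
\[
e^{-t}d(u)\leq d(\eta_tu)\leq e^td(u).
\]
The first inequality and $d\leq1$ show that the flow exists for all $t\geq0$. The second gives $\|\eta_tu-u\|\leq(e^t-1)d(u)$. Hence, setting $\eta_tu:=u$ for $u\notin O$, we obtain a continuous semiflow on $Z$. It is odd in $u$ and satisfies
\begin{equation}\label{eq:descent}
-\frac{d}{dt}J(\eta_tu)\geq\frac12\|J'(\eta_tu)\|\,\Big\|\frac{d}{dt}\eta_tu\Big\|.
\end{equation}

The next lemma says that a trajectory cannot move without losing energy. Its proof is the argument by which \cite{SW} shows the convergence of a single trajectory. The point here is that it applies uniformly to all trajectories.

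\begin{lem}\label{lem:drop}
Assume $(J_3)$. Let $u_n\in Z$ and $t_n\geq0$ be such that $J(u_n)$ and $J(\eta_{t_n}u_n)$ have the same finite limit. Then $\|\eta_{t_n}u_n-u_n\|\to0$.
\end{lem}
\begin{proof}
Otherwise $\|\eta_{t_n}u_n-u_n\|\geq3r$ along a subsequence, for some $0<r<\kappa/4$. The arc from $u_n$ to $\eta_{t_n}u_n$ then has a subarc of length at least $r$ in each of the sets
\[
\{v:\|v-u_n\|\leq r\}\qquad\text{and}\qquad\{w:2r\leq\|w-u_n\|\leq3r\}.
\]
By \eqref{eq:descent}, these subarcs contain points $v_n$ and $w_n$, respectively, at which
\[
\|J'\|\leq\frac2r\big(J(u_n)-J(\eta_{t_n}u_n)\big)\to0.
\]
So $(v_n),(w_n)$ are PS-sequences with $r\leq\|v_n-w_n\|\leq4r<\kappa$, contrary to $(J_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CP}]
Suppose that $J$ has only finitely many positive critical values $a_1,\dots,a_N$, where $N=0$ is allowed. By Lemma~\ref{lem:drop} there is $\delta>0$ such that, for every $i$ and any two points $v,w$ on one trajectory,
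\begin{equation}\label{eq:slab}
|J(v)-a_i|<\delta\ \text{ and }\ |J(w)-a_i|<\delta\quad\Longrightarrow\quad\|v-w\|<\kappa/3.
\end{equation}
Applying $(J_3)$ to constant sequences, we see that distinct critical points have distance at least $\kappa$. Choose signs $\sigma(u)\in\{\pm1\}$ for $u\in\cK\setminus\{0\}$ with $\sigma(-u)=-\sigma(u)$. Then
\[
g(v):=\sum_{u\in\cK\setminus\{0\}}\sigma(u)\big(\kappa/3-\|v-u\|\big)_+
\]
is odd, bounded and continuous, because locally at most one term is nonzero. Hence
\begin{equation}\label{eq:h}
h_i(y):=\int_0^\infty e^{-t}\big(\delta-|J(\eta_ty)-a_i|\big)_+\,g(\eta_ty)\,dt\qquad(i=1,\dots,N)
\end{equation}
defines an odd continuous map $h:Z\to\R^N$.

We first find a point $y$ with
\begin{equation}\label{eq:y}
h(y)=0\qquad\text{and}\qquad J(\eta_ty)\geq b\quad\text{for all }t\geq0.
\end{equation}
Take $Y$ as in $(J_2)$ with $\dim Y>N+\codim Z^+$. For $n\in\N$ the set $\{y\in Y:\|\eta_ny\|<\rho\}$ is an open symmetric neighbourhood of $0$ in $Y$. It is bounded since $\eta_n$ fixes every point with $J\leq0$. We apply the Borsuk--Ulam Theorem on its boundary to the map
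\[
y\mapsto\big(h(y),\ \eta_ny+Z^+\big)\in\R^N\times Z/Z^+.
\]
This gives $y_n\in Y$ with $h(y_n)=0$, $\eta_ny_n\in Z^+$ and $\|\eta_ny_n\|=\rho$. Therefore $J(\eta_ty_n)\geq b$ for $0\leq t\leq n$. In particular $(y_n)$ is bounded by $(J_2)$, and any accumulation point $y$ satisfies \eqref{eq:y}.

By \eqref{eq:y} the nonincreasing function $J(\eta_ty)$ has a finite limit. So Lemma~\ref{lem:drop} shows that $\eta_ty$ is Cauchy as $t\to\infty$. Its limit $u$ satisfies $J(u)\geq b$. Moreover $u\notin O$, since otherwise $\frac d{dt}J(\eta_ty)$ would have a negative limit. Thus $u\in\cK\setminus\{0\}$ and $J(u)=a_i$ for some $i$.

Consider the integrand in \eqref{eq:h} for this $i$. If it is nonzero at time $t$, then \eqref{eq:slab} with $v=\eta_ty$, $w=\eta_sy$ and $s\to\infty$ gives $\|\eta_ty-u\|\leq\kappa/3$. Hence its sign is $\sigma(u)$. As it is nonzero for large $t$, we get $h_i(y)\neq0$, which contradicts \eqref{eq:y}.
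\end{proof}

\section{The quadratic form on bounded domains}\label{sec:linear}

We use the following case of a theorem of Filonov and Prokhorov \cite[Theorem~1.1 and the remark following it]{FP}. Under (A1),(A2), every $E\in H(\curl;\Omega)$ with $\int_\Omega\eps E\cdot\nabla\phi\,dx=0$ for all $\phi\in H^1(\Omega)$ belongs to $H^1(\Omega;\R^3)$, and
\begin{equation}\label{eq:FP}
\|E\|_{H^1}\les\|\nabla\times E\|_2+\|E\|_2.
\end{equation}

\begin{prop}\label{prop:split}
Assume (A1),(A2), $2<p<6$ and $\omega^2\geq0$. There is a $q$-orthogonal decomposition $\cV\oplus\cW=\cV^+\oplus\cN$ with the following properties.
\begin{itemize}
\item[(i)] $(\cV^+,q)$ is an infinite-dimensional Hilbert space that embeds compactly into $L^p(\Omega;\R^3)$.
\item[(ii)] $\cN$ is a closed subspace of $L^p(\Omega;\R^3)$ on which $q$ is continuous and negative semidefinite.
\end{itemize}
\end{prop}
\begin{proof}
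Since $C^1(\overline\Omega)$ is dense in $H^1(\Omega)$, we have $\int_\Omega\eps E\cdot\nabla\phi\,dx=0$ for all $E\in\cV$ and $\phi\in H^1(\Omega)$. So $\cV\cap\cW=\{0\}$ and $q(\cV,\cW)=0$. By \eqref{eq:FP} the Hilbert space $\cV$ embeds compactly into $L^p$ and $L^2$. It has infinite dimension because it contains $\eps^{-1}\nabla\times\Phi$ for all $\Phi\in C_0^\infty(\Omega;\R^3)$.

On $\cV$, the sum of $q$ and the compact form $(1+\omega^2)\int_\Omega\eps E\cdot\tilde E\,dx$ is an equivalent inner product. The spectral theorem therefore gives a $q$-orthogonal splitting $\cV=\cV^+\oplus\cV^-$ into closed subspaces such that $q$ is coercive on $\cV^+$, $q\leq0$ on $\cV^-$ and $\dim\cV^-<\infty$. This proves (i). The space $\cW$ is closed in $L^p$ by Poincar\'e's inequality, and $q(w,w)=-\omega^2\int_\Omega\eps w\cdot w\,dx$ for $w\in\cW$. Since $\dim\cV^-<\infty$, (ii) holds for $\cN:=\cV^-\oplus\cW$.
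\end{proof}

A possible kernel of $q$ in $\cV$ is part of $\cN$. So are the curl-free fields in $\cV$, which exist for instance on a solid torus. Thus neither resonance nor the topology of $\Omega$ requires attention.

\section{Proof of Theorem~\ref{thm:N}}\label{sec:N}

Put $G(E):=\frac12f(E)\cdot E-F(E)$. We need two elementary consequences of (A3), which are checked in Appendix~\ref{sec:f}:
\begin{gather}
|f(E)|\sim|E|^{p-1},\qquad F(E)\sim G(E)\sim|E|^p,\label{eq:growth}\\
\big(f(E)-f(\tilde E)\big)\cdot(E-\tilde E)\gtrsim|E-\tilde E|^p.\label{eq:mono}
\end{gather}
In particular, $E\mapsto\int_\Omega F(E)\,dx$ is a strictly convex $C^1$-functional on $L^p$.

For $u\in\cV^+$ we write $\|u\|^2:=q(u,u)$. The functional
\[
z\mapsto-I(u+z)=\int_\Omega F(u+z)\,dx-\frac12q(z,z)-\frac12\|u\|^2
\]
is continuous, strictly convex and coercive on the reflexive space $\cN$. So $I$ has a unique maximizer $m(u)$ on $u+\cN$, and this is the only point of $u+\cN$ with
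\begin{equation}\label{eq:constraint}
I'(m(u))[z]=0\qquad\text{for all }z\in\cN.
\end{equation}
By uniqueness $m$ is odd. Hence $J:=I\circ m:\cV^+\to\R$ is even with $J(0)=0$.

\begin{lem}\label{lem:reduction}
For all $u,v\in\cV^+$ we have
\begin{equation}\label{eq:m}
\|m(u)-m(v)\|_p^p\les\big(\|u\|_p+\|v\|_p\big)^{p-1}\|u-v\|_p.
\end{equation}
Moreover $J\in C^1(\cV^+)$ with $J'(u)=I'(m(u))|_{\cV^+}$, and $m$ maps the critical points of $J$ bijectively onto those of $I$.
\end{lem}
\begin{proof}
Let $E:=m(u)$, $\tilde E:=m(v)$ and $z:=(E-\tilde E)-(u-v)\in\cN$. From \eqref{eq:constraint} we get $\int_\Omega(f(E)-f(\tilde E))\cdot z\,dx=q(z,z)\leq0$. So \eqref{eq:mono} and \eqref{eq:growth} give
\[
\|E-\tilde E\|_p^p\les\int_\Omega\big(f(E)-f(\tilde E)\big)\cdot(u-v)\,dx\les\big(\|E\|_p+\|\tilde E\|_p\big)^{p-1}\|u-v\|_p.
\]
The choice $v=0$ shows $\|m(u)\|_p\les\|u\|_p$, and \eqref{eq:m} follows. Next, maximality implies
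\[
I(m(u)+v)-I(m(u))\leq J(u+v)-J(u)\leq I(m(u+v))-I(m(u+v)-v).
\]
By the mean value theorem and \eqref{eq:m}, both outer terms equal
\[
q(u,v)-\int_\Omega f(m(u))\cdot v\,dx+o(\|v\|)\qquad\text{as }v\to0.
\]
This proves the formula for $J'$, which is continuous by \eqref{eq:m}. The last claim follows from this formula and the characterization \eqref{eq:constraint}.
\end{proof}

Thus the gradient of $J$ is $u-T(u)$, where $T(u)\in\cV^+$ is defined by $q(T(u),v)=\int_\Omega f(m(u))\cdot v\,dx$ for $v\in\cV^+$. We have
\begin{gather}
\|T(u)\|\les\|m(u)\|_p^{p-1}\les\|u\|^{p-1},\label{eq:T}\\
J(u)-\frac12J'(u)[u]=\int_\Omega G(m(u))\,dx\gtrsim\|m(u)\|_p^p,\label{eq:energyN}
\end{gather}
the identity being a consequence of $J'(u)[u]=I'(m(u))[m(u)]$.

\begin{prop}\label{prop:PS}
Every PS-sequence of $J$ has a convergent subsequence.
\end{prop}
\begin{proof}
For a PS-sequence $(u_n)$, \eqref{eq:energyN} and \eqref{eq:T} yield
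\[
\|m(u_n)\|_p^p\les1+\|u_n\|\les1+\|T(u_n)\|\les1+\|m(u_n)\|_p^{p-1}.
\]
So all these quantities are bounded, and a subsequence of $(u_n)$ converges in $L^p$. By \eqref{eq:m} the same is true for $m(u_n)$. Hence $T(u_n)$ converges in $\cV^+$ along this subsequence, and so does $u_n=T(u_n)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
By \eqref{eq:growth} there are $c,C>0$ with
\[
\frac12\|u\|^2-C\|u\|^p\leq I(u)\leq J(u)\leq\frac12\|u\|^2-c\,\dist_{L^p}(u,\cN)^p.
\]
The lower bound gives $(J_1)$ with $Z=Z^+=\cV^+$. The upper bound gives $(J_2)$ for every finite-dimensional subspace, because $\dist_{L^p}(\cdot,\cN)$ is a norm on $\cV^+$. If $J$ had only finitely many critical points, then Proposition~\ref{prop:PS} would imply $(J_3)$ for any $\kappa>0$ below their mutual distances. This contradicts Theorem~\ref{thm:CP}. So $J$ has infinitely many critical points, and by Lemma~\ref{lem:reduction} so does $I$.

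A critical point $u\neq0$ satisfies $u=T(u)$. Hence $\|u\|\gtrsim1$ by \eqref{eq:T}, and $J(u)\geq0$ by \eqref{eq:energyN}. A minimizing sequence for $J$ in $\cK\setminus\{0\}$ is therefore a PS-sequence that stays away from $0$. By Proposition~\ref{prop:PS} a subsequence converges to a ground state $u$ of $J$. Then $m(u)$ is a ground state of $I$ by Lemma~\ref{lem:reduction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:R3}}\label{sec:R3}

In this section (A4) holds, $\lambda>0$, $L^r:=L^r(\R^3;\R^3)$, and integrals without a domain are taken over $\R^3$. Let $\Lambda$ be the Fourier multiplier with symbol $|\xi|^{-2}\xi\xi^T$ and let $\Pi:=\mathrm{id}-\Lambda$. Being built from Riesz transforms, these are bounded symmetric projections on $L^r$ for $1<r<\infty$. They satisfy $\nabla\times\Lambda P=0$ and $\nabla\cdot\Pi P=0$. For Schwartz fields $P$ we set
\[
\cR P:=\Gamma*P,\qquad\Gamma(x):=\frac{\cos(\sqrt\lambda|x|)}{4\pi|x|}.
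\]
The kernel $\Gamma$ is a fundamental solution of $-\Delta-\lambda$, and $\cR$ is the real part of $(-\Delta-\lambda-i0)^{-1}$. The next proof uses the dyadic interpolation argument of Tomas \cite{Tom}, which also underlies the nonvanishing theorem in \cite{EW}.

\begin{prop}\label{prop:R}
The operator $\cR$ extends to a bounded operator $L^{p'}\to L^p$, which is a norm limit of convolutions with radial kernels in $C_0^\infty(\R^3)$. For every bounded sequence $(D_n)$ in $L^{p'}$ the following holds.
\begin{itemize}
\item[(i)] If $D_n\wto0$, then $\cR\Pi D_n\to0$ in $L^p_{\loc}$.
\item[(ii)] If $D_n(\cdot+y_n)\wto0$ for every sequence $(y_n)$ in $\Z^3$, then $\cR\Pi D_n\to0$ in $L^p$.
\end{itemize}
\end{prop}
\begin{proof}
Choose $0\leq\theta\in C_0^\infty((\frac12,2))$ with $\sum_{j\in\Z}\theta(2^{-j}r)=1$ for $r>0$. Put $\Gamma_j(x):=\theta(2^{-j}|x|)\Gamma(x)$ and let $M_j$ be the norm of $P\mapsto\Gamma_j*P$ from $L^{p'}$ to $L^p$. For $j<0$, Young's inequality gives
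\[
M_j\leq\|\Gamma_j\|_{p/2}\les2^{j(6/p-1)}.
\]
For $j\geq0$ we use that the Fourier transform of $\Gamma_j$ is a constant multiple of
\[
\int_0^\infty\cos(\sqrt\lambda r)\,\Big[\theta(2^{-j}r)\frac{\sin(|\xi|r)}{|\xi|}\Big]\,dr.
\]
The $r$-derivative of the bracket is bounded uniformly in $j,\xi$ and vanishes for $r>2^{j+1}$. So one integration by parts gives $\|\hat\Gamma_j\|_\infty\les2^j$. Also $\|\Gamma_j\|_\infty\les2^{-j}$. Riesz--Thorin interpolation between the resulting $L^2\to L^2$ and $L^1\to L^\infty$ bounds yields
\[
M_j\les2^{2j/p}\,2^{-j(1-2/p)}=2^{j(4/p-1)}.
\]
Since $4<p<6$, we get $\sum_{j\in\Z}M_j<\infty$, which proves the first claim.

The hypotheses of (i) and (ii) pass from $D_n$ to $\Pi D_n$. So it suffices to prove the conclusions for $\gamma*D_n$ with a fixed $\gamma\in C_0^\infty(\R^3)$. These functions are uniformly Lipschitz. In case (i) they tend to $0$ pointwise, hence locally uniformly. In case (ii) this applies to all sequences of translates, so $\|\gamma*D_n\|_\infty\to0$. As $\gamma*D_n$ is bounded in $L^{p'}$, it tends to $0$ in $L^p$.
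\end{proof}

By approximation, $\cR$ is symmetric, commutes with translations and with $\Pi$, and satisfies $(-\Delta-\lambda)\cR P=P$ for all $P\in L^{p'}$.

Let $\psi(x,\cdot)$ be the inverse of $f(x,\cdot)$ and let $\Psi(x,\cdot)$ be its primitive with $\Psi(x,0)=0$. In Appendix~\ref{sec:f} we check
\begin{gather}
|\psi(P)|\sim|P|^{p'-1},\qquad\Psi(P)\sim\psi(P)\cdot P\sim|P|^{p'},\label{eq:psi}\\
\Psi(P)-\tfrac12\psi(P)\cdot P=G(\psi(P)),\label{eq:young}\\
|f(E)-f(\tilde E)|\les(|E|+|\tilde E|)^{p-2}|E-\tilde E|.\label{eq:lip}
\end{gather}
As in \cite{Man} we work in the space
\[
Z:=\{P\in L^{p'}:\Lambda P\in L^2\},\qquad\|P\|:=\|P\|_{p'}+\|\Lambda P\|_2.
\]
It is isomorphic to a closed subspace of $L^{p'}\times L^2$, hence reflexive. The dual functional is
\begin{equation}\label{eq:Jdual}
J(P):=\int\Psi(P)\,dx+\frac1{2\lambda}\|\Lambda P\|_2^2-\frac12\int\Pi P\cdot\cR\Pi P\,dx.
\end{equation}
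It is even, invariant under $\Z^3$-translations and of class $C^1$, with
\begin{gather}
J'(P)[Q]=\int\big(\psi(P)-\cR\Pi P\big)\cdot Q\,dx+\frac1\lambda\int\Lambda P\cdot\Lambda Q\,dx,\label{eq:Jprime}\\
J(P)-\frac12J'(P)[P]=\int G(\psi(P))\,dx\gtrsim\|P\|_{p'}^{p'}.\label{eq:energyR3}
\end{gather}

\begin{lem}\label{lem:solution}
If $J'(P)=0$, then $E:=\psi(P)\in L^p$ is a weak solution of \eqref{eq:R3}.
\end{lem}
\begin{proof}
Testing with $Q\in C_0^\infty(\R^3;\R^3)\subset Z$ gives $E=\cR\Pi P-\lambda^{-1}\Lambda P$. The first term is divergence-free and the second is curl-free. So, in the sense of distributions,
\[
\nabla\times\nabla\times E-\lambda E=(-\Delta-\lambda)\cR\Pi P+\Lambda P=P=f(E).
\]
Here $\nabla\times E$ is locally integrable, since $\cR\Pi P\in W^{2,p'}_{\loc}$ by elliptic regularity.
\end{proof}

To localize the term $\|\Lambda P\|_2^2$, Mandel appeals to the Div-Curl-Lemma of Murat and Tartar \cite{Mur}. The version that we need comes from one integration by parts.

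\begin{lem}\label{lem:cutoff}
Multiplication by $\chi\in C_0^\infty(\R^3)$ is a bounded operator on $Z$. If $D_n\wto0$ in $Z$, then
\[
\int\Lambda D_n\cdot\Lambda(\chi D_n)\,dx=\int\chi|\Lambda D_n|^2\,dx+o(1).
\]
\end{lem}
\begin{proof}
For $\Phi\in L^2$, Sobolev's inequality gives $\Lambda\Phi=\nabla\phi$ with a unique $\phi\in L^6(\R^3)$, and $\|\phi\|_6\les\|\Phi\|_2$. Since $p<6$, the operator $A\Phi:=-\phi\nabla\chi$ is compact from $L^2$ to $L^p$. If $\Phi$ is a test function, then so is $\chi\phi$. For $D\in L^{p'}$ we thus deduce from $\nabla\cdot\Pi D=0$ that
\[
\int\Lambda(\chi\Pi D)\cdot\Phi\,dx=\int\chi\,\Pi D\cdot\nabla\phi\,dx=\int\Pi D\cdot A\Phi\,dx.
\]
Therefore $\Lambda(\chi D)=A^*\Pi D+\Lambda(\chi\Lambda D)$, where $A^*:L^{p'}\to L^2$ is compact. Both claims follow because $\Lambda$ is an orthogonal projection on $L^2$.
\end{proof}

The next two propositions follow the scheme of \cite[Lemmas~2.2 and~3.2]{Ev} and \cite{Man}.

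\begin{prop}\label{prop:weak}
Every PS-sequence $(P_n)$ is bounded in $Z$. If $P_n\wto P$, then $J'(P)=0$ and $J(P)\leq\lim J(P_n)$.
\end{prop}
\begin{proof}
From \eqref{eq:Jdual} we get $\|\Lambda P_n\|_2\les1+\|P_n\|_{p'}$. So \eqref{eq:energyR3} gives $\|P_n\|_{p'}^{p'}\les1+\|P_n\|\les1+\|P_n\|_{p'}$, and $(P_n)$ is bounded.

Now let $D_n:=P_n-P\wto0$ and $0\leq\chi\in C_0^\infty(\R^3)$. Lemma~\ref{lem:cutoff} and Proposition~\ref{prop:R}(i) yield
\begin{align*}
o(1)&=\big(J'(P_n)-J'(P)\big)[\chi D_n]\\
&=\int\chi\big(\psi(P_n)-\psi(P)\big)\cdot(P_n-P)\,dx+\frac1\lambda\int\chi|\Lambda D_n|^2\,dx+o(1).
\end{align*}
By \eqref{eq:mono} this implies $\psi(P_n)\to\psi(P)$ in $L^p_{\loc}$. The sequence is bounded in $L^p$, so it also converges weakly there. Passing to the limit in \eqref{eq:Jprime} gives $J'(P)=0$. The energy bound follows from \eqref{eq:energyR3} and Fatou's Lemma, applied to a subsequence along which $\psi(P_n)$ converges almost everywhere.
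\end{proof}

\begin{prop}\label{prop:pairs}
Let $(P_n),(Q_n)$ be PS-sequences with $\inf_n\|P_n-Q_n\|>0$. Then there are $y_n\in\Z^3$ and critical points $P\neq Q$ such that $P_n(\cdot+y_n)\wto P$ and $Q_n(\cdot+y_n)\wto Q$ in $Z$ along a subsequence.
\end{prop}
\begin{proof}
Put $D_n:=P_n-Q_n$ and suppose that $D_n(\cdot+y_n)\wto0$ in $L^{p'}$ for every sequence $(y_n)$ in $\Z^3$. By Proposition~\ref{prop:R}(ii),
\begin{align*}
o(1)&=\big(J'(P_n)-J'(Q_n)\big)[D_n]\\
&=\int\big(\psi(P_n)-\psi(Q_n)\big)\cdot(P_n-Q_n)\,dx+\frac1\lambda\|\Lambda D_n\|_2^2+o(1).
\end{align*}
So \eqref{eq:mono} gives $\|\Lambda D_n\|_2\to0$ and $\|\psi(P_n)-\psi(Q_n)\|_p\to0$. From \eqref{eq:lip} and H\"older's inequality we obtain $\|D_n\|_{p'}\to0$. Thus $\|D_n\|\to0$, contrary to the assumption.

Hence, for suitable $y_n$, a subsequence of $D_n(\cdot+y_n)$ has a nonzero weak limit. Along a further subsequence the PS-sequences $P_n(\cdot+y_n)$ and $Q_n(\cdot+y_n)$ converge weakly in $Z$. Their limits are distinct, and they are critical by Proposition~\ref{prop:weak}.
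\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R3}]
Since $p'<2$, \eqref{eq:psi} and Proposition~\ref{prop:R} give $J(P)\gtrsim\|P\|^2$ for small $\|P\|$. So $(J_1)$ holds with $Z^+=Z$. The real divergence-free Schwartz fields whose Fourier transform has compact support in $\{|\xi|^2>\lambda\}$ form an infinite-dimensional subspace of $Z$. Its nonzero elements satisfy
\[
\Lambda P=0,\qquad\int P\cdot\cR P\,dx=\int\frac{|\hat P(\xi)|^2}{|\xi|^2-\lambda}\,d\xi>0.
\]
On any finite-dimensional space $Y$ of such fields we therefore have $J(P)\leq C\|P\|^{p'}-c_Y\|P\|^2$ with $c_Y>0$. This is $(J_2)$.

Suppose that $\cK$ consists of finitely many $\Z^3$-orbits. For $P,Q\in Z$ with $P\neq0$ we have $Q(\cdot+y)\wto0$ in $L^{p'}$ as $|y|\to\infty$. Hence $\|P-Q(\cdot+y)\|\geq\frac12\|P\|_{p'}$ for all but finitely many $y\in\Z^3$. Applying this to representatives of the orbits, we find $\kappa>0$ such that distinct critical points have distance at least $\kappa$. Proposition~\ref{prop:pairs} and the weak lower semicontinuity of the norm now give $(J_3)$. So $J$ has infinitely many critical values by Theorem~\ref{thm:CP}, which is impossible because $J$ is constant on orbits. Hence $\cK$ contains infinitely many orbits. The map $P\mapsto\psi(P)$ is injective and commutes with $\Z^3$-translations, so Lemma~\ref{lem:solution} provides infinitely many geometrically distinct solutions.

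Finally, for $P\in\cK\setminus\{0\}$ the identity $J'(P)[P]=0$ gives $\|P\|_{p'}^{p'}\les\|P\|_{p'}^2$. Thus $\|P\|\gtrsim1$, and $J(P)\geq0$ by \eqref{eq:energyR3}. Apply Proposition~\ref{prop:pairs} to a minimizing sequence $(P_n)$ for $J$ in $\cK\setminus\{0\}$ and to $Q_n=0$. We obtain a critical point $P\neq0$, and $J(P)\leq\lim J(P_n)$ by Proposition~\ref{prop:weak}. So $\psi(P)$ is a dual ground state.
\end{proof}

\appendix

\section{The Dirichlet boundary condition}

For the condition $E\times\nu=0$, replace $\cV$ by the space of all $E\in H_0(\curl;\Omega)$ with $\nabla\cdot(\eps E)=0$, and $\cW$ by $\{\nabla\phi:\phi\in W_0^{1,p}(\Omega)\}$. The estimate \eqref{eq:FP} holds for such $E$ too, again by \cite[Theorem~1.1]{FP}. So the proof of Proposition~\ref{prop:split} applies with $H_0^1(\Omega)$ in place of $H^1(\Omega)$. Section~\ref{sec:N} uses nothing about the function spaces beyond that proposition. Hence Theorem~\ref{thm:N} holds for the Dirichlet problem as well, as was also observed in \cite{Man}.

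\section{Estimates for the nonlinearity}\label{sec:f}

By (A3) we have $2c_1s^{p-1}\leq f_0(s)\leq c_1c_2^{-1}s^{p-1}$ and $G(E)\geq c_1|E|^p$. This gives \eqref{eq:growth}. To prove \eqref{eq:mono}, put $\alpha:=f_0(|E|)/|E|$ and $\tilde\alpha:=f_0(|\tilde E|)/|\tilde E|$, with the value $0$ at the origin. Then
\[
(\alpha E-\tilde\alpha\tilde E)\cdot(E-\tilde E)=\frac{\alpha+\tilde\alpha}2|E-\tilde E|^2+\frac{\alpha-\tilde\alpha}2\big(|E|^2-|\tilde E|^2\big).
\]
The last term is nonnegative since $f_0(s)/s$ increases, and $\alpha+\tilde\alpha\gtrsim|E|^{p-2}+|\tilde E|^{p-2}\gtrsim|E-\tilde E|^{p-2}$.

The function $f_0(x,\cdot)$ is an increasing homeomorphism of $[0,\infty)$. Its inverse satisfies $\psi_0(x,t)\sim t^{p'-1}$. It is measurable in $x$ because $\psi_0(x,t)<s$ is equivalent to $t<f_0(x,s)$. We have $\psi(P)=\psi_0(|P|)|P|^{-1}P$ and $\Psi(P)=\int_0^{|P|}\psi_0(t)\,dt$, which proves \eqref{eq:psi}. Formula \eqref{eq:young} is Young's identity $\Psi(P)+F(\psi(P))=\psi(P)\cdot P$ for the primitives of mutually inverse functions.

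Finally, the derivative of $f$ at $E\neq0$ is a symmetric matrix with eigenvalues $\partial_sf_0(|E|)$ and $f_0(|E|)/|E|$, and the derivative at $E=0$ vanishes. Under (A4) both eigenvalues are $\sim|E|^{p-2}$. So \eqref{eq:lip} follows from the mean value inequality.

\end{document}
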